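# Multiscale analysis of signalling networks in random tissues of touching cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a tissue-level model of cell signalling without assuming that the cells are periodically arranged or separated. We first show that in dimension $d\ge3$ contacts between pairs of cells cannot block diffusion. The effective diffusivity outside any stationary family of obstacles is bounded below in terms of a negative fourth moment of the distance to the *third* nearest obstacle. In particular, every stationary packing of cells with diameter at most one and an interior ball condition of radius $\rho$ has effective diffusivity at least $c\rho^4$. The exponent is optimal for $d=3$, and no such bound holds for $d=2$. We then prove almost sure convergence to a two-scale bulk-surface system, for arbitrary networks of binding reactions, in every stationary ergodic packing of uniformly $C^{1,1}$ cells with connected extracellular space, $d\ge 3$. For convex cells connectedness is automatic. The proof uses neither an extension operator nor a trace inequality for the extracellular space, and both can fail.

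**Key words.** Intercellular signalling, stochastic homogenisation, touching inclusions, effective diffusivity, surface diffusion, bulk-surface problems

**AMS subject classifications.** 35B27, 35K57, 60D05, 92C37

## 1. Introduction

A signalling molecule reaches a distant cell by diffusing through the space that the other cells leave free. On the way it binds to receptors, which move along the membranes and start further reactions. Tissue-level models replace this space by an effective diffusion matrix and the cells by distributed sources. Real cells are irregularly placed and pressed against one another, so it is important to know whether this description survives disorder and contact.

Receptor-based models were homogenised for periodic tissues in [13], and surface diffusion was treated in [6]. Ptashnyk and Venkataraman [20] derived a two-scale model for a six-species pathway with quadratic binding, surface diffusion and intracellular signalling. Later or related work covers other networks in periodic tissue [3], locally periodic arrangements [19], and random plant tissues [16]. These results rely on uniform extension and trace estimates, which are obtained by keeping the cells apart.

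For linear diffusion, Zhikov [22] showed that extension operators can be avoided in connected random domains; see also [10, Chapter 8]. It then remains to decide whether the effective matrix is positive definite. The known sufficient conditions based on extension are surveyed and enlarged by Bonhomme, Duerinckx and Gloria [2, §1.3]; see also [7]. Apart from special percolation models, they require uniform separation, moment bounds on the distances between *pairs* of inclusions, or uniformly strictly convex inclusions. For nonlinear boundary reactions in irregular media, Heida, Jahnel and Vu [8] assume positive definiteness, verify it for a Poisson model, and regularise the geometry before taking the limit. None of these criteria covers general packings of cells that flatten against their neighbours.

In this work we show that in three or more dimensions no condition on the arrangement is needed. For obstacles of diameter at most one, let $\ell$ be the distance to the third nearest obstacle, capped at one. Theorem 4.1 gives for the effective matrix
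$$A\ \ge\ c_0\,\big(\mathbb E[\ell^{-4}]\big)^{-1} I$$
with an absolute constant $c_0$. The obstacles may be arbitrary compact sets, and a scale-invariant form allows unbounded sizes. Three cells of bounded curvature cannot all be close to one point, so all packings of such cells are uniformly permeable. Theorem 5.6 then justifies the two-scale model of [20] for general binding networks in random tissues of touching cells.

There are two difficulties. The first is to find paths through an unknown packing. We use the nerve argument behind Lebesgue's covering theorem [9]: a barrier across a three-dimensional tube cannot be covered by small sets that meet only in pairs. The resulting paths bound the conductivity from below, as channels do in [10, Chapter 9].

The second is that ligand traces are not controlled in thin gaps, so the a priori estimates of [20] are unavailable. We replace them by a weighted $L^1$ comparison with the macroscopic solution, in which every term containing the ligand trace has a favourable sign. This draws on $L^1$ contraction [4], weak-strong stability [5], parabolic equations with integrable data [1, 17, 18] and approximate correctors [10, 22]. To bound the macroscopic solution we use the polynomials of Morgan and Tang [14].

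Section 2 describes the model, and Section 3 constructs its solutions. Section 4 contains the lower bound for $A$, and Section 5 the convergence theorem. Section 6 shows that the lower bound is optimal. Two geometric lemmata and the bounds for the macroscopic problem are proved in the appendices.

## 2. Microscopic model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. In units of the cell size, the tissue is a stationary ergodic marked point process $\{(z_n,\alpha_n)\}$ with marks in a Polish space and intensity measure $dz\,\pi(d\alpha)$. The cell type $\alpha$ determines the kinetics and a shape $K_\alpha$, which is the closure of a domain containing the origin. The cells, the extracellular space and the exposed parts of the membranes are
$$K_n=z_n+K_{\alpha_n},\qquad E=\mathbb R^d\setminus\bigcup_nK_n,\qquad W_n=\partial K_n\setminus\bigcup_{m\ne n}K_m .$$
After enlarging the marks we may write $W_n=z_n+W_{\alpha_n}$. We set $W=\bigcup_nW_n$ and $\theta=\mathbb P(0\in E)$.

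**Assumption 2.1 (Geometry).** There is $\rho>0$ such that almost surely:

* **(G1)** The cells have disjoint interiors and diameter at most one. Each point of $\partial K_n$ is touched by a ball of radius $\rho$ inside $K_n$ and by one outside $K_n$.
* **(G2)** $E$ is connected.

The outer ball may meet other cells. Thus (G1) says that the membranes are uniformly $C^{1,1}$, and it allows any contacts. It implies that $\pi$ is finite, that no three cells share a point, and that the areas and the Sobolev and trace constants of individual cells are uniformly bounded. For convex cells and $d\ge3$, (G2) follows from (G1) by Lemma A.2.

For $\varepsilon>0$ put
$$\Xi^\varepsilon=\{n:\varepsilon K_n\subset\Omega\},\qquad \Omega_e^\varepsilon=\Omega\setminus\bigcup_{n\in\Xi^\varepsilon}\varepsilon K_n,\qquad \Gamma^\varepsilon=\bigcup_{n\in\Xi^\varepsilon}\varepsilon W_n .$$
Sums over cells in the microscopic model run over $\Xi^\varepsilon$. We fix $T>0$ and write $O_\tau=(0,\tau)\times O$.

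There are finitely many species $u=(c,p,r)$. We number first the ligands $c=(u_j)_{j\in I_e}$, then the intracellular species $p=(u_j)_{j\in I_i}$, and then the membrane species $r=(u_j)_{j\in I_m}$. A *binding reaction* is
$$X_a+X_b\to X_h,\qquad a\le b<h,\qquad\text{with rate }\kappa_{abh}u_au_b .$$
In a volume reaction, $a,b,h$ all lie in $I_e$ or all lie in $I_i$. In a membrane reaction, $b,h\in I_m$ and $a$ is arbitrary. The volume and membrane production rates are
$$
\begin{aligned}
F_j&=f_j+\sum_{\text{volume}}\kappa_{abh}u_au_b\,(1_{j=h}-1_{j=a}-1_{j=b}),\\
G_j&=g_j+\sum_{\text{membrane}}\kappa_{abh}u_au_b\,(1_{j=h}-1_{j=a}-1_{j=b}).
\end{aligned}
$$
The terms $f_j,g_j$ describe dissociation, conversion, synthesis, decay and translocation. We take $f_j=f_j(c)$ for $j\in I_e$, $f_j=f_j(\alpha,y,p)$ for $j\in I_i$, and $g_j=g_j(\alpha,y,p,r)$. Extracellular rate coefficients are constant, and the others may depend on $(\alpha,y)$. Ligands are exchanged only on exposed membrane: off $W_\alpha$ we have $g_j=0$ for $j\in I_e$ and $\kappa_{abh}=0$ for $a\in I_e$.

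The ligands satisfy
$$
\partial_tc_j^\varepsilon-D_j\Delta c_j^\varepsilon=F_j(c^\varepsilon)\ \text{ in }\Omega_e^\varepsilon,\qquad D_j\partial_\nu c_j^\varepsilon=\varepsilon G_j(u_n^\varepsilon)\ \text{ on }\varepsilon W_n,\tag{2.1}
$$
with no flux through the rest of the boundary. A cell of type $\alpha$ obeys, in its own coordinate $y$,
$$
\begin{aligned}
&\partial_tp_j-D_j\Delta_yp_j=F_j(p)\ \text{ in }K_\alpha,\qquad D_j\partial_\nu p_j=G_j(u)\ \text{ on }\partial K_\alpha,\\
&\partial_tr_j-D_j\Delta_\Gamma r_j=G_j(u)\ \text{ on }\partial K_\alpha .
\end{aligned}\tag{2.2}
$$
Normals point out of the domain concerned. For cell $n$ we impose (2.2) with $\alpha=\alpha_n$ and
$$u=u_n^\varepsilon=\big(c^\varepsilon(t,\varepsilon(z_n+y)),\,p_n^\varepsilon,\,r_n^\varepsilon\big).$$
The initial conditions are
$$c^\varepsilon(0)=c_0,\qquad (p_n^\varepsilon,r_n^\varepsilon)(0,y)=(p_0,r_0)(\varepsilon z_n,\alpha_n,y).\tag{2.3}$$

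**Remark 2.2 (Networks covered).** The condition $b<h$ holds automatically if the species of each compartment are numbered by increasing molecular mass. Competing ligands, dimerisation, enzymatic steps through a complex, and feedback through $f_j,g_j$ are all allowed. The scaling is that of [20]. Their network has the order $c_e,c_i,r_f,r_b,p_d,p_a$ and the binding reactions $c_e+r_f\to r_b$ and $r_b+p_d\to p_a$.

**Remark 2.3 (Loss of trace and extension estimates).** Two smooth convex cells can enclose a gap of width $e^{-1/|y'|}$, where $y'$ is the tangential variable. A bump function of $y'$ of width $s$ then has $H^1(E)$ norm smaller than every power of $s$. Its integral over the membrane is of order $s^{d-1}$. So there is no trace inequality and no bounded extension from $H^1(E)$, even into $W^{1,1}_{\rm loc}$.

## 3. Existence and a priori estimates for the microscopic model

Because of Remark 2.3, we work with solutions whose data are only integrable.

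**Assumption 3.1 (Kinetics and initial data).** All data are measurable, and:

* The $D_j$ are positive constants, and the $\kappa_{abh}$ are bounded and nonnegative.
* For nonnegative concentrations, $f_j$ and $g_j$ are locally Lipschitz and grow at most linearly, uniformly in $(\alpha,y)$. They are nonnegative when $u_j=0$.
* The initial data are bounded and nonnegative, and $c_0\in H^1(\Omega)\cap C(\overline\Omega)$. The functions $p_0,r_0$ are uniformly continuous in $x$, uniformly in $(\alpha,y)$.

Let $(O,\Sigma)$ be one of $(\Omega^\varepsilon_e,\Gamma^\varepsilon)$, $(\operatorname{int}K_\alpha,\partial K_\alpha)$ and $(\partial K_\alpha,\emptyset)$. Consider
$$\partial_tv-D\Delta v=f\ \text{ in }O,\qquad D\partial_\nu v=g\ \text{ on }\Sigma,\qquad v(0)=v_0,\tag{3.1}$$
with no flux elsewhere. Near each point of $\Sigma$ the set $O$ is of class $C^{1,1}$, so traces are defined locally. For square integrable data with $g$ supported over a compact subset of $\Sigma$, there is a unique variational solution.

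Let $M$ be the sum of the $L^1$ norms of the data. Testing with truncations of $v$ gives
$$\sup_t\|v(t)\|_{L^1(O)}\le M,\qquad D\iint_{\{|v|<k\}}|\nabla v|^2\le kM\quad(k>0).$$
By the Boccardo-Gallouët estimate [1], these bounds imply $\|v\|_{L^s(0,T;W^{1,s}(O'))}\le CM$ for $1<s<\frac{d+2}{d+1}$ on each Lipschitz subdomain $O'$. For a cell or a membrane we may take $O'=O$.

Hence the solution map extends continuously to all $L^1$ data, with values in $C([0,T];L^1(O))$ and locally integrable traces. We call its values *$L^1$ solutions*. By Simon's theorem [21] and compactness of the trace, a bounded sequence of data has a subsequence whose solutions converge in $L^1(O'_T)$, together with their traces.

**Definition 3.2 (Weak solution).** A weak solution of (2.1)–(2.3) is a family of nonnegative functions such that all $F_j$ and $G_j$ are integrable and each component is the $L^1$ solution of its equation.

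For $\delta>0$ define $\eta_\delta$ by $\eta_\delta(0)=0$ and $\eta_\delta'(s)=\max\{-1,\min\{s/\delta,1\}\}$. Then $|s|-\delta\le\eta_\delta(s)\le s\eta'_\delta(s)\le|s|$.

Given $\gamma>0$, choose a smooth $\zeta:[0,\infty)\to[\frac12,1]$ that is constant on $[\rho/2,\infty)$, with $\zeta(0)=1$ and $\zeta'(0)=-\gamma$. On a cell, the weight $m=\zeta(\operatorname{dist}(\cdot,\partial K_\alpha))$ satisfies
$$\tfrac12\le m\le1,\qquad|\Delta m|\le C_\gamma,\qquad m=1\ \text{ and }\ \partial_\nu m=\gamma\ \text{ on }\partial K_\alpha .$$

**Lemma 3.3.** *Let $v$ be an $L^1$ solution of (3.1), let $\tilde v\in H^1(O_T)$, and put $\psi=\eta_\delta'(v-\tilde v)$. Then $\psi\in L^2(0,T;H^1(O))$, and for all $\tau\le T$*
$$
\Big[\int_O\eta_\delta(v-\tilde v)\Big]_0^\tau\le\int_{O_\tau}\big((f-\partial_t\tilde v)\psi-D\nabla\tilde v\cdot\nabla\psi-D\delta|\nabla\psi|^2\big)+\int_{\Sigma_\tau}g\psi.\tag{3.2}
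$$
*If $O$ is a cell, then*
$$
\Big[\int_Om|v|\Big]_0^\tau+D\gamma\int_{\Sigma_\tau}|v|\le\int_{O_\tau}\big(D|v|\Delta m+mf\operatorname{sgn}v\big)+\int_{\Sigma_\tau}g\operatorname{sgn}v.\tag{3.3}
$$
*On a membrane, (3.3) holds with $m=1$ and without boundary terms.*

*Proof.* For variational solutions, testing with $\psi$ gives equality in (3.2), because $\nabla(v-\tilde v)\cdot\nabla\psi=\delta|\nabla\psi|^2$. Approximate general data in $L^1$. The corresponding functions $\psi$ are bounded in $L^2(0,T;H^1(O))$, and a subsequence converges a.e. in $O_T$ and on $\Sigma_T$. Dominated convergence and weak lower semicontinuity give (3.2).

For (3.3), test with $m\eta'_\delta(v)$, drop the nonnegative gradient term, and integrate $\nabla m\cdot\nabla\eta_\delta(v)$ by parts. Pass to the limit in the data, and then let $\delta\to0$. ∎

Throughout the paper we give species $j$ the weight $\lambda_j=2^{-j}$.

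**Theorem 3.4.** *Under (G1) and Assumption 3.1, problem (2.1)–(2.3) has a weak solution for every $\varepsilon>0$. It satisfies, with $C$ independent of $\varepsilon$,*
$$\sup_{t\le T}\Big(\|c^\varepsilon\|_{L^1(\Omega_e^\varepsilon)}+\varepsilon^d\sum_n\big(\|p_n^\varepsilon\|_{L^1(K_{\alpha_n})}+\|r^\varepsilon_n\|_{L^1(\partial K_{\alpha_n})}\big)\Big)\le C .$$

*Proof.* Replace each $u_j$ in the reaction terms by $\min\{(u_j)_+,k\}$. Multiply the $g_j$ with $j\in I_e$, and the membrane rates with $a\in I_e$, by the indicators of compact sets that increase to $W_n$ as $k\to\infty$. The nonlinearities are now bounded and Lipschitz, and the traces that occur are compact. The contraction principle gives a variational solution $u^k$. Testing with negative parts shows that $u^k\ge0$.

Test the ligand, intracellular and membrane equations with $\lambda_j$, $\varepsilon^d\lambda_jm$ and $\varepsilon^d\lambda_j$ respectively, and add. Each binding rate appears on the left with a positive factor, since $\lambda_a+\lambda_b>\lambda_h$. For large $\gamma$, the boundary term produced by $m$ absorbs the traces of $p$ coming from the $g_j$. As $\varepsilon^d\#\Xi^\varepsilon\le C$, Gronwall's inequality gives the stated bound. It also bounds all binding rates and the traces of $p^k$ in $L^1$.

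Now fix $\varepsilon$. Along a subsequence, all components and traces converge a.e. to finite limits. The cell variables and the traces of $p^k$ converge in $L^1$. It remains to show that $c^k$ and the binding rates are uniformly integrable.

For a sequence $v^k$ bounded in $L^1$, put
$$\omega(v)=\lim_{M\to\infty}\limsup_k\int(|v^k|-M)_+ .$$
This quantity is subadditive. Moreover, $\limsup_M\limsup_k\int_{Z_{k,M}}|v^k|\le\omega(v)$ whenever $\lim_M\limsup_k|Z_{k,M}|=0$. The sets $\{u_j^k>M\}$ have this property, in the volume and on the membranes, by a.e. convergence. Write $\omega_\tau$ when time runs over $(0,\tau)$, and let $e(\tau)=\omega_\tau(c)$. Then $\omega_\tau(f_j)\le Ce(\tau)$ and $\omega_\tau(g_j)=0$.

Let $M$ exceed the initial data. Testing with approximations of $1_{\{u_j^k>M\}}$ gives
$$
\int(u^k_j(\tau)-M)_++\sum_{R\text{ consumes }j}\iint_{\{u_j^k>M\}}R\ \le\ C\iint_{\{u_j^k>M\}}\Big(|f_j|+|g_j|+\sum_{R\text{ produces }j}R\Big).\tag{3.4}
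$$
Here $R$ denotes a truncated binding rate, and each term is integrated up to time $\tau$ over its own domain.

The rate of $(a,b,h)$ is at most $CM^2$ outside $\{u_a^k>M\}\cup\{u_b^k>M\}$. We apply (3.4) with $j=a$ and $j=b$. Since $a,b<h$, induction on $h$ yields $\omega_\tau(R)\le Ce(\tau)$ for every reaction. Then (3.4) gives $\omega(c(\tau))\le Ce(\tau)$. By Fatou's lemma and the mass bound, $e(\tau)\le C\int_0^\tau e$, so $e\equiv0$.

By Vitali's theorem all reaction terms converge in $L^1$. Continuity of the linear solution map completes the proof. ∎

## 4. Effective diffusivity of the extracellular space

Let $\mathcal S$ be the space of stationary $C^1$ random fields $\varphi$ such that $\varphi$ and $\nabla\varphi$ are bounded by a deterministic constant. The effective matrix is the symmetric matrix defined by
$$\xi\cdot A\xi=\inf_{\varphi\in\mathcal S}\mathbb E\big[1_E|\xi+\nabla\varphi|^2\big].\tag{4.1}$$
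In the ergodic case, the closure of $\nabla\mathcal S$ in $L^2(\mathbb P)$ consists of all stationary curl-free fields of mean zero. So (4.1) is the usual cell formula [10, Chapters 7–8]. The main result of this section does not use Assumption 2.1.

**Theorem 4.1.** *Let $d\ge3$. Let $\{K_n\}$ be any stationary, locally finite random family of nonempty compact sets, and let $E$ be the complement of their union. Let $\Lambda>0$ be a jointly stationary field, Lipschitz with constant $1/100$, such that $\Lambda\ge\operatorname{diam}K_n$ on each $K_n$. Define*
$$\ell(y)=\min\big\{\Lambda(y),\ \text{the third smallest of the numbers }\operatorname{dist}(y,K_n)\big\}.$$
*Then, with an absolute constant $c_0>0$,*
$$\xi\cdot A\xi\ \ge\ \frac{c_0|\xi|^2}{\mathbb E[(\Lambda/\ell)^4]}\qquad\text{for all }\xi\in\mathbb R^d .$$

When the diameters are at most one we take $\Lambda=1$.

The proof consists of a topological lemma and an energy estimate. By rotation and homogeneity we may take $\xi=e_1$, and we may assume that the expectation is finite. We work in the span of $e_1,e_2,e_3$ and write $y=(y_1,y')$ with $y'\in\mathbb R^2$. Balls and integrals are three-dimensional, while distances to the $K_n$ are still measured in $\mathbb R^d$.

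Almost surely $\ell^{-4}$ is locally integrable on this subspace. Since $\ell$ is 1-Lipschitz, it has no zero there. For $L>0$ put
$$
\begin{aligned}
Z&=\{y:0\le y_1\le L,\ |y_2|,|y_3|\le3\Lambda(y_1e_1)\},\\
\mathcal C&=\{y\in Z:\operatorname{dist}(y,K_n)\ge\ell(y)/2\text{ for all }n\}.
\end{aligned}
$$
On $Z$, the ratio $\Lambda(y)/\Lambda(y_1e_1)$ lies between $0.95$ and $1.05$.

**Lemma 4.2.** *Every finite family of closed balls covering $\mathcal C$ contains a chain of successively intersecting balls that joins the end faces $\{y_1=0\}$ and $\{y_1=L\}$ of $Z$.*

*Proof.* Suppose not. Let $X\subset Z$ consist of the left face and the parts in $Z$ of all balls reachable from it by a chain. Let $Y\subset Z$ consist of the right face and the parts of the remaining balls. These are disjoint compact sets that cover $\mathcal C$. The function $\Psi=\operatorname{dist}(\cdot,X)-\operatorname{dist}(\cdot,Y)$ is negative on $X$ and positive on $Y$. Its zero set $S\subset Z$ is therefore covered by the relatively open sets
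$$U_n=\{y\in Z:\operatorname{dist}(y,K_n)<\ell(y)/2\}.$$
Finitely many of these are nonempty. By the definition of $\ell$, no point belongs to three of them.

If $y\in U_n$, then $\operatorname{diam}K_n\le1.005\,\Lambda(y)$, and all of $K_n$ lies within $1.51\,\Lambda(y)$ of $y$. Take the $y'$ coordinates of a point of $K_n$ and perturb them slightly. This gives points $a_n\in\mathbb R^2$ with
$$|a_n-y'|\le2\Lambda(y)\ \text{ for }y\in U_n,\qquad 0\notin[a_n,a_m]\ \text{ for all }n,m .$$
Choose continuous $\chi_n\ge0$ supported in $U_n$, with $\sum\chi_n\le1$ on $Z$ and $\sum\chi_n=1$ on $S$. Define
$$\Phi(y)=y'+\sum_n\chi_n(y)(a_n-y').$$
Since $|\Phi(y)-y'|<3\Lambda(y_1e_1)$, each component of $(\Psi,\Phi)$ has opposite signs on the corresponding pair of faces of $Z$. The set $Z$ is homeomorphic to a cube, face by face. By the Poincaré-Miranda theorem there is $y\in S$ with $\Phi(y)=0$. But for $y\in S$ the point $\Phi(y)$ lies on a segment $[a_n,a_m]$, which is a contradiction. ∎

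*Proof of Theorem 4.1.* Choose a maximal family of points $y^i\in\mathcal C$ such that the balls $B(y^i,\ell_i/50)$ are disjoint, where $\ell_i=\ell(y^i)$. The family is finite. Put $B_i=\overline B(y^i,\ell_i/10)$ and $B_i^*=B(y^i,\ell_i/2)\subset E$. The Lipschitz property of $\ell$ gives three facts:

* The $B_i$ cover $\mathcal C$.
* On $B_i^*$ we have $\ell_i/2\le\ell\le3\ell_i/2$, so the $B_i^*$ have bounded overlap.
* If $B_i$ meets $B_j$, then $\frac9{11}\le\ell_j/\ell_i\le\frac{11}9$ and $B_j\subset B_i^*$.

Let $\varphi\in\mathcal S$ and $v=y_1+\varphi$. If $B_i$ meets $B_j$, Poincaré's inequality bounds the difference of the means of $v$ on these balls by $C\ell_i^{-1/2}\|\nabla v\|_{L^2(B_i^*)}$.

Take $L\ge8\|\varphi\|_\infty$ and a chain from Lemma 4.2 without repetitions. On the event $\{\Lambda(0)\le L/100\}$ we have $\Lambda\le L/40$ on $Z$. The means of $v$ on the first and last balls then differ by at least $L/2$. All $B_i^*$ lie in
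$$Z^+=\{y:|y_1|\le2L,\ |y'|\le6\Lambda(y)\}.$$
Summing along the chain, with $\Lambda_i=\Lambda(y^i)$, we obtain on this event
$$
\begin{aligned}
L&\le C\Big(\sum_i\frac{\Lambda_i^2}{\ell_i}\Big)^{1/2}\Big(\sum_i\Lambda_i^{-2}\int_{B_i^*}|\nabla v|^2\Big)^{1/2}\\
&\le C\Big(\int_{Z^+}\Lambda^{-2}(\Lambda/\ell)^4\Big)^{1/2}\Big(\int_{Z^+}\Lambda^{-2}1_E|\nabla v|^2\Big)^{1/2}.
\end{aligned}
$$
For any jointly stationary $w\ge0$,
$$\mathbb E\int_{Z^+}\Lambda^{-2}w=4L\int_{\mathbb R^2}\mathbb E\big[\Lambda(0)^{-2}w(0)1_{|y'|\le6\Lambda(0)}\big]\,dy'=CL\,\mathbb E[w].$$
Taking expectations and applying the Cauchy-Schwarz inequality, we find
$$\mathbb P(\Lambda(0)\le L/100)\le C\,\mathbb E[(\Lambda/\ell)^4]^{1/2}\,\mathbb E\big[1_E|e_1+\nabla\varphi|^2\big]^{1/2}.$$
Let $L\to\infty$ and take the infimum over $\varphi$. ∎

**Corollary 4.3.** *Let $d\ge3$, and consider any stationary family of compact cells with disjoint interiors and diameter at most one. There is an absolute constant $c>0$ such that:*

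1. *If every cell is a union of closed balls of radius $\rho$, and in particular under (G1), then $A\ge c\rho^4I$.*
2. *If every point of a cell is the vertex of a spherical sector in that cell, of radius $\rho$ and half-angle $\vartheta\in(\frac\pi3,\frac\pi2]$, then $A\ge c\rho^4\sin^4(\vartheta-\frac\pi3)I$.*

*Proof.* Suppose that three cells lie within distance $s$ of $y$.

In the first case there are three centres $x_i$ with $|x_i-y|\le\rho+s$ and $|x_i-x_j|\ge2\rho$. Since $\sum_{i<j}|x_i-x_j|^2\le3\sum_i|x_i-y|^2$, we get $12\rho^2\le9(\rho+s)^2$. Hence $\ell\ge\rho/7$.

In the second case take sectors at the three nearest points. Two of their axes make an angle of at most $2\pi/3$. Let $e$ be their unit bisector. If $s<\frac\rho2\sin(\vartheta-\frac\pi3)$, then $y+\frac\rho2e$ is interior to both cells, which is impossible. Hence $\ell\ge\frac\rho2\sin(\vartheta-\frac\pi3)$. ∎

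## 5. Convergence results and the macroscopic equations

In this section Assumptions 2.1 and 3.1 hold and $A$ is positive definite. For $d\ge3$ the last condition is automatic by Corollary 4.3. Note that $\theta>0$, since $A\le\theta I$.

The macroscopic problem couples
$$
\begin{aligned}
&\theta\,\partial_tc_j-D_j\nabla\cdot(A\nabla c_j)=\theta F_j(c)+J_j\ \text{ in }\Omega,\qquad A\nabla c_j\cdot\nu=0\ \text{ on }\partial\Omega,\\
&J_j(t,x)=\int\!\!\int_{W_\alpha}G_j(u)\,d\sigma_y\,\pi(d\alpha),
\end{aligned}\tag{5.1}
$$
to the cell equations (2.2) for every $(x,\alpha)$. Here $u=(c(t,x),p(t,x,\alpha,y),r(t,x,\alpha,y))$, and the initial data are $(c_0,p_0,r_0)$. The following lemma is proved in Appendix B.

**Lemma 5.1.** *The macroscopic problem has a unique bounded nonnegative variational solution, and $c\in H^1(\Omega_T)\cap C(\overline{\Omega_T})$. Each $G_j(u)$ is uniformly continuous in $x$ with values in $L^1((0,T)\times\partial K_\alpha)$, uniformly in $\alpha$.*

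We will take limits of test functions rather than of microscopic solutions. Call a sequence $\psi^\varepsilon\in L^2(0,T;H^1(\Omega^\varepsilon_e))$, with $\varepsilon\to0$, *admissible* if $|\psi^\varepsilon|\le1$ and $\|\nabla\psi^\varepsilon\|_{L^2}$ is bounded. The exceptional null sets below do not depend on the sequence.

**Lemma 5.2.** *Let $\mu=a1_E\,dy+b\,\sigma|_W$ be a stationary random signed measure of mean zero, with $a\in L^2(\mathbb P)$ and $b$ bounded. Almost surely, for all admissible sequences and all $\chi\in C_c(\Omega_T)$,*
$$I_\varepsilon=\varepsilon^d\int_0^T\!\!\int(\chi\psi^\varepsilon)(t,\varepsilon y)\,d\mu(y)\,dt\to0 .$$

*Proof.* Let $B_R=B(0,R)\subset\mathbb R^d$, and define
$$N_{R,s}=\sup\Big\{\frac1{|B_R|}\Big|\int_{B_R}v\,d\mu\Big|:\ v\in C^1(\mathbb R^d),\ |v|\le1,\ \|\nabla v\|_{L^2(E\cap B_{1/s})}<s\Big\}.$$
This is measurable by separability, and it is at most $|\mu|(B_R)/|B_R|\in L^2(\mathbb P)$.

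Take competitors $v_s$ with $s\to0$. Since $E$ is connected, a subsequence tends to a single constant in $H^1$ near each point of $E\cup W$. It therefore converges in $|\mu|$-measure on $B_R$. By bounded convergence, $N_{R,s}\to|\mu(B_R)|/|B_R|$. The mean ergodic theorem now gives
$$\lim_{R\to\infty}\lim_{s\to0}\mathbb E[N_{R,s}]=0 .\tag{5.2}$$

By Fubini's theorem and the uniform continuity of $\chi$,
$$I_\varepsilon=\int_{\Omega_T}\frac{\chi(t,x)}{|B_R|}\int_{B(x/\varepsilon,R)}\psi^\varepsilon(t,\varepsilon y)\,d\mu(y)\,dx\,dt+o(1).$$
The gradient of $y\mapsto\psi^\varepsilon(t,\varepsilon y)$ carries a factor $\varepsilon$. By Chebyshev's inequality, its norm in $L^2(E\cap B(x/\varepsilon,1/s))$ is less than $s$ for all $(t,x)\in\operatorname{supp}\chi$ outside a set of measure $C_s\varepsilon^2$. That set contributes $o(1)$, by the Cauchy-Schwarz inequality and the ergodic theorem.

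Elsewhere, Lemma A.1 shows that the inner average is bounded by the translate of $N_{R,s}$ to $x/\varepsilon$. The ergodic theorem gives $\limsup|I_\varepsilon|\le C\,\mathbb E[N_{R,s}]$ for all rational $R,s>0$, and (5.2) finishes the proof. ∎

Let $q_k$ be the element of least $L^2(\mathbb P)$ norm in the closure of $\{1_E(e_k+\nabla\varphi):\varphi\in\mathcal S\}$. It vanishes outside $E$ and is orthogonal to $\nabla\mathcal S$. Hence $\nabla\cdot q_k=0$ in $\mathbb R^d$ almost surely, and $\mathbb E[q_k]=Ae_k$.

**Lemma 5.3.** *Almost surely the following holds. Let $\psi^\varepsilon$ be admissible, with $1_{\Omega_e^\varepsilon}\psi^\varepsilon\rightharpoonup\theta\psi$ weakly-$*$ and $\|\nabla\psi^\varepsilon\|_{L^2}\to M$. Then $\psi\in L^2(0,T;H^1(\Omega))$ and $\|\nabla\psi\|_{L^2}\le CM$. For $\chi\in C_c^\infty(\Omega_T)$ and $j\in I_e$,*
$$\int_{\Omega^\varepsilon_{e,T}}\chi\,q_k(x/\varepsilon)\cdot\nabla\psi^\varepsilon\to\int_{\Omega_T}\chi\,Ae_k\cdot\nabla\psi,\tag{5.3}$$
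$$\varepsilon^d\sum_n\int_0^T\!\!\int_{W_{\alpha_n}}G_j(\bar u_n)\,\psi^\varepsilon(t,\varepsilon(z_n+y))\to\int_{\Omega_T}J_j\psi,\tag{5.4}$$
*where $\bar u_n=(\bar c_n,\bar p_n,\bar r_n)$ is the macroscopic solution at $x=\varepsilon z_n$, $\alpha=\alpha_n$.*

*Proof.* By Lemma A.1 we may test $\nabla\cdot q_k=0$ with $\chi\psi^\varepsilon$. The left side of (5.3) is therefore $-\int\psi^\varepsilon q_k(x/\varepsilon)\cdot\nabla\chi$. Lemma 5.2, applied to the components of $(q_k-\theta^{-1}Ae_k1_E)\,dy$, shows that this tends to $-\int\psi Ae_k\cdot\nabla\chi$.

By the Cauchy-Schwarz inequality and the ergodic theorem, the limit is at most $CM\|\chi\|_{L^2}$ in absolute value. Thus $\|A\nabla\psi\|_{L^2}\le CM$. Since $A$ is invertible, the gradient bound and (5.3) follow.

For (5.4), first replace $G_j(u)$ by a product $\chi(t,x)b(\alpha,y)$ with $b$ bounded. The claim is then Lemma 5.2 for
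$$\mu=\sum_nb(\alpha_n,\cdot-z_n)\,\sigma|_{W_n}-\theta^{-1}\Big(\int\!\!\int_{W_\alpha}b\,d\sigma\,d\pi\Big)1_E\,dy,$$
where the sum is over all cells.

Finite sums of such products approximate $G_j(u)$ in $L^1(dt\,dx\,d\sigma\,d\pi)$. Fix a sequence of approximations. By Lemma 5.1, each error $w$ is uniformly continuous in $x$ with values in $L^1(dt\,d\sigma)$, uniformly in $\alpha$. Dividing $\Omega$ into small cubes and applying the ergodic theorem gives
$$\limsup_{\varepsilon\to0}\ \varepsilon^d\sum_n\int_0^T\!\!\int_{W_{\alpha_n}}|w(t,\varepsilon z_n,\alpha_n,y)|\le\|w\|_{L^1}.$$
Since $|\psi^\varepsilon|\le1$ and $|\psi|\le1$, this proves (5.4). ∎

**Lemma 5.4.** *Fix $\delta\in(0,1)$ and $j\in I_e$. Almost surely there are $\tilde c^{\,\varepsilon}_j\in H^1(\Omega_T)$ with $\tilde c^{\,\varepsilon}_j(0)=c_{0,j}$ and $\tilde c_j^{\,\varepsilon}\to c_j$ uniformly, such that*
$$
\begin{aligned}
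\mathcal R_j^\varepsilon(\psi)={}&\int_{\Omega^\varepsilon_{e,T}}\big((F_j(c)-\partial_t\tilde c^{\,\varepsilon}_j)\psi-D_j\nabla\tilde c^{\,\varepsilon}_j\cdot\nabla\psi-D_j\delta|\nabla\psi|^2\big)\\
&+\varepsilon^d\sum_n\int_0^T\!\!\int_{W_{\alpha_n}}G_j(\bar u_n)\,\psi(t,\varepsilon(z_n+y))
\end{aligned}
$$
*satisfies $\limsup_{\varepsilon\to0}\sup_\psi\mathcal R_j^\varepsilon(\psi)\le C\delta$. The supremum is over $\psi\in L^2(0,T;H^1(\Omega_e^\varepsilon))$ with $|\psi|\le1$, and $C$ does not depend on $\delta$.*

*Proof.* Choose $P\in C_c^\infty(\Omega_T)^d$ and then $\varphi_k\in\mathcal S$ such that
$$\|P-\nabla c_j\|_{L^2}\le\delta,\qquad\|P\|_{L^2}\sum_k\|1_E(e_k+\nabla\varphi_k)-q_k\|_{L^2(\mathbb P)}\le\delta .$$
Set $\tilde c^{\,\varepsilon}_j=c_j+\varepsilon\sum_k\varphi_k(x/\varepsilon)P_k$. Then $\tilde c^{\,\varepsilon}_j-c_j$ and its time derivative are uniformly $O(\varepsilon)$. By the ergodic theorem,
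$$\limsup_{\varepsilon\to0}\Big\|\nabla\tilde c^{\,\varepsilon}_j-\sum_kq_k(x/\varepsilon)P_k\Big\|_{L^2(\Omega^\varepsilon_{e,T})}\le2\delta .$$

Take a sequence $\psi^\varepsilon$ that realises the upper limit. As $\mathcal R_j^\varepsilon(0)=0$, we may assume $\mathcal R_j^\varepsilon(\psi^\varepsilon)\ge0$. The quadratic term then bounds the gradients, so a subsequence satisfies the hypotheses of Lemma 5.3. Using that lemma and testing (5.1) with $\psi$, we obtain
$$
\begin{aligned}
\lim\mathcal R^\varepsilon_j(\psi^\varepsilon)&\le\int_{\Omega_T}\big((\theta F_j(c)-\theta\partial_tc_j+J_j)\psi-D_jAP\cdot\nabla\psi\big)+D_j\delta(2M-M^2)\\
&=D_j\int_{\Omega_T}A(\nabla c_j-P)\cdot\nabla\psi+D_j\delta(2M-M^2)\\
&\le\delta\,(CM-D_jM^2)\le C\delta .\qquad∎
\end{aligned}
$$

The next lemma is where the structure of binding enters. It imposes no upper bound on $u$, and the right side of (5.6) contains no ligand.

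**Lemma 5.5.** *Let $u\ge0$, $0\le\bar u_j\le M_0$ and $\delta\in(0,1)$, and put $w=u-\bar u$. Let $S_j\in[-1,1]$ satisfy $|w_j|-S_jw_j\le2\delta$. Then, with $C_1$ depending only on $M_0$ and the kinetics,*
$$\sum_{j\in I}\lambda_jS_j\big(F_j(u)-F_j(\bar u)\big)\le C_1\Big(\delta+\sum_{j\in I}|w_j|\Big)\qquad\text{for }I=I_e,\ I_i,\tag{5.5}$$
$$\sum_j\lambda_jS_j\big(G_j(u)-G_j(\bar u)\big)\le C_1\Big(\delta+\sum_{j\in I_i\cup I_m}|w_j|\Big).\tag{5.6}$$

*Proof.* A locally Lipschitz function of linear growth satisfies a global Lipschitz estimate when one of its two arguments is bounded. This handles $f_j$ and $g_j$.

A binding reaction contributes
$$\kappa_{abh}\,\beta\,(u_bw_a+\bar u_aw_b),\qquad\beta=\lambda_hS_h-\lambda_aS_a-\lambda_bS_b .$$
If $a<b$, then $\lambda_b+\lambda_h\le\lambda_a$, so $\beta w_a\le\lambda_a(|w_a|-S_aw_a)$. If $a=b$, then $\beta w_a\le2\lambda_a(|w_a|-S_aw_a)$. In both cases $\beta w_a\le2\delta$.

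Since $0\le u_b\le M_0+|w_b|$, the contribution is at most $C(\delta+|w_b|)$. In a membrane reaction $b\in I_m$. ∎

**Theorem 5.6.** *Let Assumptions 2.1 and 3.1 hold. Let $d\ge3$, or let $d=2$ with $A$ positive definite. Then almost surely, for every choice of weak solutions of (2.1)–(2.3),*
$$
\sup_{t\le T}\Big(\|c^\varepsilon-c\|_{L^1(\Omega_e^\varepsilon)}+\varepsilon^d\sum_{n}\big(\|p_n^\varepsilon-\bar p_n\|_{L^1(K_{\alpha_n})}+\|r_n^\varepsilon-\bar r_n\|_{L^1(\partial K_{\alpha_n})}\big)\Big)\to0
$$
*as $\varepsilon\to0$. Here $(c,p,r)$ solves the macroscopic problem (5.1), (2.2), and $(\bar p_n,\bar r_n)=(p,r)(t,\varepsilon z_n,\alpha_n,\cdot)$. In particular, for $d\ge3$ this holds in every stationary ergodic packing of convex cells satisfying (G1).*

*Proof.* Let $\mathcal E(t)$ be the expression inside the supremum, and fix a rational $\delta\in(0,1)$. Apply (3.2) to $c_j^\varepsilon$ with $\tilde v=\tilde c^{\,\varepsilon}_j$. With $S_j=\eta_\delta'(c_j^\varepsilon-\tilde c^{\,\varepsilon}_j)$, this gives
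$$
\begin{aligned}
\int_{\Omega^\varepsilon_e}\eta_\delta(c^\varepsilon_j-\tilde c^{\,\varepsilon}_j)(\tau)\le{}&\mathcal R_j^\varepsilon(1_{t<\tau}S_j)+\int_{\Omega^\varepsilon_{e,\tau}}S_j\big(F_j(c^\varepsilon)-F_j(c)\big)\\
&+\varepsilon^d\sum_n\int_0^\tau\!\!\int_{W_{\alpha_n}}S_j\big(G_j(u^\varepsilon_n)-G_j(\bar u_n)\big).
\end{aligned}
$$
By Lemma 5.4, the first term on the right is at most $C\delta$ for small $\varepsilon$, uniformly in $\tau$ and in the solution.

For the cell species, apply (3.3) to $p^\varepsilon_n-\bar p_n$ and $r_n^\varepsilon-\bar r_n$, and let $S_j$ be the sign of the difference. These differences vanish initially. Multiply the ligand inequalities by $\lambda_j$ and the cell inequalities by $\varepsilon^d\lambda_j$, and add.

The function $c$ is uniformly continuous, and $\tilde c^{\,\varepsilon}\to c$ uniformly. So for small $\varepsilon$ the hypothesis $|w_j|-S_jw_j\le2\delta$ of Lemma 5.5 holds in the volume and on the membranes. Off $W_{\alpha_n}$ no ligand terms occur. With constants $c_2,c_3>0$ independent of $\gamma$, we obtain
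$$c_2\,\mathcal E(\tau)+(c_3\gamma-C_1)\,\varepsilon^d\sum_n\int_0^\tau\!\!\int_{\partial K_{\alpha_n}}\sum_{j\in I_i}|p_{n,j}^\varepsilon-\bar p_{n,j}|\le C\delta+C_\gamma\int_0^\tau\mathcal E .$$
Choose $\gamma\ge C_1/c_3$. Gronwall's inequality gives $\limsup_{\varepsilon\to0}\sup_\tau\mathcal E(\tau)\le C\delta$, with $C$ independent of $\delta$. Let $\delta\to0$. ∎

**Remark 5.7 (Scope).** The theorem gives no rate of convergence. We do not prove uniqueness for the microscopic problem, which is why the statement covers all weak solutions. For nonconvex cells (G2) is a hypothesis, since two such cells can seal off a pocket.

## 6. Cell geometry and optimality of the lower bound

We finally show that the dimension, the angle and the exponent in Section 4 cannot be improved.

For $d=2$, equal discs on a square lattice have $A\to0$ as the gaps close [11]. For the angle, take the vertical prisms over a regular hexagonal tiling of a horizontal plane in $\mathbb R^3$. Intersect each prism with a concentric ball whose radius is slightly larger than the circumradius of the hexagon. These convex cells satisfy the sector condition with $\vartheta=\pi/3$, and they cover a slab. A periodic stack of such layers has $A_{33}=0$. Thus the opening angle $120^\circ$ is the exact threshold.

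**Proposition 6.1.** *Let $d=3$ and $\Lambda=1$.*

1. *For every small $\rho$ there is a periodic tissue satisfying (G1) with $A_{33}\le C\rho^4$.*
2. *There is a stationary ergodic packing of smooth cells of diameter at most one such that $\mathbb E[\ell^{-s}]<\infty$ for all $s<4$, and $A_{33}=0$.*

*Proof.* We build a sheet of cells whose only openings have width of order $\rho$ and length of order $\rho^{-2}$.

*Step 1: smoothing.* Colour the unit lattice cubes with $0,1,2,3$, where $0$ stands for free space. Let $\phi_i$ be the indicator of colour $i$, mollified by a fixed kernel supported in $B(0,\frac1{10})$. For positive constants $\beta_0,\dots,\beta_3$, put
$$K^i=\Big\{\beta_i\phi_i\ge\sum_{j\ne i}\beta_j\phi_j\Big\},\qquad i=1,2,3 .$$
Apply Sard's theorem to $\sum_{j\ne i}\beta_j\phi_j/\phi_i$ on $\{\phi_i>0\}$. Only finitely many local colour patterns exist, so one choice of $\beta$ makes $\beta_i$ a regular value for all colourings and all $i$.

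The $K^i$ are then smooth, have disjoint interiors, and satisfy the two-sided ball condition with an absolute radius. At a point outside all of them, either $\phi_0>0$ or $\phi_1\phi_2\phi_3>0$. Such a point lies within $\frac15$ of colour $0$ or of the set where colours $1,2,3$ meet. We take the components of the $K^i$ as cells.

*Step 2: lengthening the junctions.* Let $N$ be large. Tile the slab $|y_3|\le N$ by bricks with base $2N\times4N$, laid in the usual staggered pattern and properly coloured with $1,2,3$. Give the outside colour $0$. The three colours meet along vertical lines. Near such a line, in suitable coordinates, the bricks are
$$\{y_1<0,\ y_2<0\},\qquad\{y_1<0,\ y_2>0\},\qquad\{y_1>0\}.$$

In this local model, transfer the bars $[0,M]\times[-1,0]\times[-1,1]$ and $[0,M]\times[0,1]\times[-1,1]$ from the third brick to the first and second respectively. The junction line becomes a hairpin. It rises to $(0,0,-1)$, runs out to $(M,0,-1)$, rises to $(M,0,1)$, and returns to $(0,0,1)$ before continuing upwards.

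Apply Step 1. In $\{y_1>1\}$, everything outside the cylinder $\{y_2^2+y_3^2<4,\ y_1<M+1\}$ belongs to the third cell. Beyond $y_1=10$, bend this cylinder along a serpentine curve inside a cube of side $N/2$ in the third brick. Use straight runs and turns of a fixed smooth shape, spaced a large fixed distance apart. Assign the surrounding space to the third cell.

This allows $M\ge cN^3$. The bending map and its inverse have bounded first and second derivatives, so the ball condition keeps an absolute radius. Each brick receives two such cylinders, from opposite faces, and they are disjoint. We carry out the construction periodically.

*Step 3: a test function.* In $|y_3|<N-1$, the extracellular space lies within $\frac15$ of the hairpins, in unbent coordinates. Let $v=0$ for $y_3\le-N+1$ and near the lower vertical segments. Let $v=1$ for $y_3\ge N-1$ and near the upper ones. Let $v$ increase linearly to $\frac12$ along each outgoing strand and from $\frac12$ to $1$ along each returning strand, staying constant near the corners.

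Then $v$ extends to a horizontally periodic Lipschitz function, and $\int_E|\nabla v|^2\le C/M$ per junction. Rescale by $1/(10N)$. The cells now satisfy (G1) with $\rho\ge c/N$. The horizontal period does not depend on $N$, and the energy of $v$ per unit area is at most $CN^{-4}$.

*Step 4: stacking.* Place sheets at the heights $k\in\mathbb Z$, with independent identically distributed parameters $N_k$. Apply a uniform random shift in a period cell. If $a\ge0$ has finite support and $\mathbb E[a(N)]=1$, then $\sum_ka(N_k)\nabla v_k$ is bounded, stationary and curl-free, with mean $e_3$. Hence
$$A_{33}\le C\,\mathbb E[a(N)^2N^{-4}].$$
Take $a$ proportional to $N^41_{N\le n}$ and let $n\to\infty$. This gives $A_{33}\le C/\mathbb E[N^4]$.

Constant $N$ proves the first claim. For the second, let $\mathbb P(N=n)$ be proportional to $n^{-5}$ for large $n$. By the proof of Corollary 4.3, $\ell\ge c/N_k$ within vertical distance $\frac12$ of the midplane of sheet $k$. So $\mathbb E[\ell^{-s}]<\infty$ for $s<4$, while $\mathbb E[N^4]=\infty$. ∎

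## Appendix A. The extracellular space near contacts

Under (G1), exactly two cells meet at a contact point, and they have a common tangent plane. Nearby, $E$ is the region between two $C^{1,1}$ graphs over that plane.

**Lemma A.1.** *Assume (G1). Let $v\in H^1(E)$ have bounded support, with $|v|\le1$. Then $v$ is the limit in $H^1(E)$ of functions in $C_c^\infty(\mathbb R^d)$ bounded by one.*

*Proof.* Let $\mathcal Z$ be the set of contact points. Locally, the gap width $w(y')\ge0$ is $C^{1,1}$ and vanishes together with its gradient on $Z'=\{w=0\}$. So $w\le C\operatorname{dist}(y',Z')^2$. The part of $E$ within $2s$ of $\mathcal Z$ therefore has local volume at most
$$Cs^2\,\big|\{0<\operatorname{dist}(y',Z')<2s\}\big|=o(s^2).$$
Take cutoffs $\chi_s$ that vanish within $s$ of $\mathcal Z$, equal one beyond $2s$, and satisfy $|\nabla\chi_s|\le1/s$. Then $\chi_sv\to v$ in $H^1(E)$. Near the support of $\chi_sv$ the set $E$ is of class $C^{1,1}$. We can therefore extend $\chi_sv$ to $\mathbb R^d$, truncate at $\pm1$, and mollify. ∎

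**Lemma A.2.** *If $d\ge3$ and the cells are convex and satisfy (G1), then $E$ is connected.*

*Proof.* The contact zones $K_n\cap K_m$ form a finite family of disjoint compact convex subsets of the topological sphere $\partial K_n$. Their union has no cohomology in degree $d-2\ge1$. By Alexander duality, the nonempty set $W_n$ is connected. It therefore borders a single component $E_n$ of $E$.

Suppose that $K_n$ touches $K_m$. Near the edge of their contact zone, a segment in $E$ crosses the gap from $W_n$ to $W_m$. So $E_n=E_m$.

Assign to each point of $E$ its component, and to each point of $K_n$ the component $E_n$. By the local description above, this map is well defined and locally constant on $\mathbb R^d$. Hence it is constant. ∎

## Appendix B. Proof of Lemma 5.1

We use the following linear result [12, 15]. On a bounded Lipschitz domain or a compact $C^{1,1}$ hypersurface, consider a variational solution of a diffusion equation with bounded initial datum. If the source and the boundary flux lie in $L^s$ in space-time for some $s>d+2$, then the solution is bounded. The bound depends on the domain only through its measure, boundary area, and Sobolev and trace constants. On a Lipschitz domain, the solution is continuous up to the boundary if the initial datum is.

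Replace $u_j$ by $\min\{(u_j)_+,k\}$ in all reaction terms. For given $c$, each cell problem has a unique variational solution. For two sets of inputs, with differences denoted by hats, the energy estimate gives
$$
\sup_{t\le\tau}\big(\|\hat p\|_{L^2}^2+\|\hat r\|^2_{L^2}\big)+\int_0^\tau\|\hat p\|^2_{L^2(\partial K_\alpha)}\le C_k\Big(\int_0^\tau|\hat c|^2+\|\hat p_0\|_{L^2}^2+\|\hat r_0\|_{L^2}^2\Big).\tag{B.1}
$$
Thus $c\mapsto J$ is Lipschitz in $L^2(\Omega_\tau)$ for every $\tau$, and the contraction principle gives a unique solution of the truncated problem. It is nonnegative and bounded, and $c$ is continuous. Since $A$ is symmetric and $c_0\in H^1$, we also have $\partial_tc\in L^2(\Omega_T)$. The continuity of $G_j(u)$ in $x$ follows from (B.1). It remains to bound the solution independently of $k$.

For the species $v$ of one compartment and an integer $s\ge2$, follow [14] and put
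$$H(v)=\sum_{|\beta|=s}\binom s\beta\vartheta^{\beta^2}v^\beta,\qquad\vartheta^{\beta^2}=\prod_i\vartheta_i^{\beta_i^2}.$$
Differentiation gives
$$
\begin{aligned}
\partial_iH&=s\sum_{|\beta|=s-1}\binom{s-1}\beta\vartheta^{\beta^2}v^\beta\,\vartheta_i^{2\beta_i+1},\\
\partial_i\partial_jH&=s(s-1)\sum_{|\beta|=s-2}\binom{s-2}\beta\vartheta^{\beta^2}v^\beta\,\vartheta_i^{2\beta_i+1}\vartheta_j^{2\beta_j+1}\big(1+(\vartheta_i^2-1)1_{i=j}\big).
\end{aligned}
$$
Choose $\vartheta_i\ge\vartheta_{i+1}^{2s}\ge1$. Take them so large that the matrix with diagonal entries $D_i\vartheta_i^2$ and off-diagonal entries $(D_i+D_j)/2$ is positive definite. For $v\ge0$, $H(v)$ is then comparable to $|v|^s$, and
$$\partial_iH\ge\partial_jH\ge0\ \ (i<j),\qquad\sum_{i,j}D_j\,\partial_i\partial_jH\,\nabla v_i\cdot\nabla v_j\ge c_s|v|^{s-2}|\nabla v|^2 .$$

In every binding reaction, the product $h$ lies in the same compartment as the reactant $b<h$. By the first inequality, no binding reaction increases $H(c)$, $H(p)$ or $H(r)$. For a cell we obtain
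$$
\begin{aligned}
\frac d{dt}\Big(\int_{K_\alpha}H(p)+\int_{\partial K_\alpha}H(r)\Big)&+c_s\int_{K_\alpha}|p|^{s-2}|\nabla p|^2\\
&\le C\int_{K_\alpha}(1+|p|^s)+C\int_{\partial K_\alpha}(1+|p|^s+|r|^s).
\end{aligned}
$$
Apply the trace inequality on $K_\alpha$ to $|p|^{s/2}$, and then Gronwall's inequality. This bounds $p$, its trace and $r$ in $L^s$, uniformly in $x$, $\alpha$ and $k$.

It follows that the positive part of $J_j$ is bounded in $L^s(\Omega_T)$. The same computation for $\int_\Omega H(c)$, with the inner product given by $A$, bounds $c$ in $L^s(\Omega_T)$.

Since $s$ is arbitrary, the right side of (5.1) is bounded in every $L^s$, and so $c$ is bounded. The sources and fluxes in (2.2) are then bounded in every $L^s$, uniformly in $(x,\alpha)$, and so $p$ and $r$ are bounded. All bounds are independent of $k$, so the truncation is inactive for large $k$. Any two bounded nonnegative solutions solve the same truncated problem, and hence coincide. ∎
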